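# A Three-Quarters Law for Optimal Policies in Lost Sales Inventory Models with Large Lead Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal policy for the lost sales model with a lead time is known only through a high-dimensional dynamic program. We determine how strongly its orders fluctuate when the lead time $L$ and the lost-sales penalty are both large. For any penalty between linear and polynomial in $L$, the total ordered over $N\le L$ periods has standard deviation at most $L^{o(1)}(1+N^{3/4}L^{-1/4})$. Thus the optimal policy orders at a nearly constant rate even where every constant-order policy is far from optimal. When the penalty is a large enough multiple of $L$, we prove a matching lower bound for $N=L^\alpha$, $2/3\le\alpha<1$. We also identify the optimal cost, up to an error $O(L^{1/6}\log^2L)$, through one function that does not depend on the demand distribution. The proofs compare the optimal policy with a delayed copy of itself and study near-ties for the minimum of a random walk.

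## 1 Introduction

This paper concerns the single-item, periodic-review inventory model with lost sales, i.i.d. demand and a lead time of $L$ periods. Let $\kappa$ be the ratio of the lost-sales penalty to the holding cost. The optimal order depends on all outstanding orders, and its description has been sought since Karlin and Scarf [8]. Morton [12] and Zipkin [21] proved that it decreases in each outstanding order at a rate between zero and one, and most steeply in the most recent. These bounds leave room for both extremes: a constant-order policy has rate zero, and a base-stock policy has rate one.

Later progress has mainly concerned the cost of heuristics. Dual balancing is within a factor $2$ of optimal [10], and capped base-stock policies are within $7/3$ [19]. Base-stock policies are asymptotically optimal as $\kappa\to\infty$ with $L$ fixed [6]. Goldberg, Katz-Rogozhnikov, Lu, Sharma and Squillante [3], whose paper is our starting point, proved that constant-order policies are asymptotically optimal as $L\to\infty$ with $\kappa$ fixed. Xin and Goldberg [20] showed that this convergence is exponential. Policies suited to both limits are studied in [11, 16, 17]; see [4] for a survey.

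The authors of [3] asked what can be said when the cost ratio is also large. The two limits meet when $\kappa$ is proportional to $L$, the regime introduced by Reiman [13]. For Poisson demand in this regime, Xin [18] showed that the better of the two classical policies is asymptotically within $1.79$ of optimal, and Tong and Xu [15] improved this to $1.249$. To our knowledge, the literature determines neither the optimal cost there nor the behavior of the optimal policy.

We address both questions. Over $N$ periods, demand fluctuates by $N^{1/2}$. A base-stock policy passes these fluctuations on to its orders, and a constant-order policy suppresses them. We show that the optimal policy does neither: its orders fluctuate by
$$N^{3/4}L^{-1/4+o(1)}.$$
The upper bound holds for all $N\ge L^{1/3}$ up to the lead time, and for all penalties from linear to polynomial in $L$. The lower bound is proved in the narrower range stated in Theorem 2. The exponent $3/4$ is the same for every continuous demand distribution with an exponential moment.

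### Outline of paper and overview of proof

Section 2 defines the model and Section 3 states the results. In Section 4 we write inventory as the height of a walk above its running minimum. An exact identity then shows that delaying the optimal orders by $k$ periods costs, locally, at most about $k/\sqrt L$ per period. As in the coupling of [3], we evaluate one walk at the extremal index of another.

The exponent has a short heuristic explanation. A perturbation of cumulative orders with height $x$ and width $k$ moves the minimum of the walk with probability about $x/\sqrt k$, so it costs about $x^2/\sqrt k$. A delay of $k$ periods is such a perturbation, with $x$ the fluctuation of the orders. Equating $x^2/\sqrt k$ with $k/\sqrt L$ gives $x=k^{3/4}L^{-1/4}$. The difficulty is that the walk contains the unknown orders, which themselves react to demand. Section 5 gives estimates that survive this feedback, and Section 6 proves the upper bound.

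Section 7 determines the optimal cost and deduces that a delay of $k$ periods really does cost $k/\sqrt L$. Section 8 turns this into the lower bound. Section 9 concludes, and Section 10 is a technical appendix.

Comparing a minimizer with its translates is a standard device in elliptic regularity. Our guess of the exponent was guided by the boundary behavior of fractional Laplacians [14], but we use no result from that theory.

## 2 Model description and problem statement

Demands $D_t$ are i.i.d. and nonnegative. Their distribution $\mathcal D$ has no atoms, has mean $\mu$ and variance $\sigma^2$, and satisfies $\mathbb E e^{sD}<\infty$ for some $s>0$. Let $q_t$ be the order *received* in period $t$. It is placed at the start of period $t-L$, so it may depend only on independent randomization and on
$$\mathcal H_t=\mathcal F_{t-L-1},\qquad\text{where }\mathcal F_t=\sigma(D_s:s\le t).$$
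End-of-period inventory and lost sales are
$$X_t=(X_{t-1}+q_t-D_t)^+,\qquad \ell_t=(X_{t-1}+q_t-D_t)^-.$$
We normalize the holding cost to one, so that period $t$ costs $X_t+\kappa\ell_t$. Let $\mathrm{OPT}(L,\kappa)$ be the least long-run average expected cost over policies with nonnegative orders, starting from an empty system. For comparison we also use *signed* policies, whose orders may be negative.

A *stationary rule* has the form $q_t=f(D_{t-L-1},D_{t-L-2},\dots)$, with time indexed by $\mathbb Z$ and $q_t$ integrable. Its walk $Z$, defined up to a constant, its steady-state inventory and its cost are
$$Z_t-Z_{t-1}=q_t-D_t,\qquad X_t=Z_t-\inf_{s\le t}Z_s,\qquad J(q)=\mathbb EX_0+\kappa(\mu-\mathbb Eq_0).$$
Such a rule can be run from an empty system, using a simulated demand history, at average cost at most $J(q)$.

Lemma 5 constructs a nonnegative stationary rule with $J(q)=\mathrm{OPT}(L,\kappa)$. From now on $q$ denotes this rule. When $\mathcal D$ has support $[0,\infty)$ and $L$ is large, it is the only optimal nonnegative stationary rule (Section 4.1).

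## 3 Main results

### 3.1 Additional definitions and notation

Fix $\mathcal D$ and $p\ge1$. Throughout, $L$ is large and
$$L/p\le\kappa\le L^p .$$
Define
$$\Delta_n(t)=\sum_{i=t-n+1}^t(q_i-\mu),\qquad B_n(t)=\sum_{i=t-n+1}^t(D_i-\mu),\qquad \|\Delta_n\|^2=\mathbb E\,\Delta_n(0)^2,$$
and put $\lambda=\log^2L$.

Positive constants $C$ and $c_0$ may change from line to line. They depend only on $\mathcal D$, $p$ and a fixed parameter $\delta$. We write $x\preceq y$ if $x\le\lambda^Cy$. A quantity is *negligible*, written $\mathrm{neg}$, if it is uniformly smaller than every negative power of $L$. All variables that we average have polynomially bounded second moments, so negligible events can be discarded.

An interval of periods is *regular* if $|B_n(t)|\le\lambda\sqrt n$ on each of its subintervals. By Bernstein's inequality, an interval of polynomial length is regular outside a negligible event.

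### 3.2 Formal statement of results

**Theorem 1.** *For every $\delta>0$ there is $C$ such that, for all $1\le N\le L$,*
$$\|\Delta_N\|\le(\log L)^C\big(N^\delta+N^{3/4}L^{-1/4}\big).$$

**Theorem 2.** *There is an absolute constant $\gamma_0$ with the following property. Let $\kappa=\gamma L$ with $\gamma\ge\gamma_0$ fixed, and let $N=\lfloor L^\alpha\rfloor$ with $\alpha\in[2/3,1)$ fixed. Then, as $L\to\infty$,*
$$\operatorname{Var}\Big(\sum_{t=1}^Nq_t\Big)=N^{3/2}L^{-1/2+o(1)}.$$

**Theorem 3.** *There is a concave, nondecreasing function $\Phi$ on $(0,\infty)$, not depending on $\mathcal D$, such that, uniformly in $\kappa$,*
$$\mathrm{OPT}(L,\kappa)=\sigma\sqrt L\,\Phi(\kappa/L)+O(L^{1/6}\log^2L).$$
*Moreover, $\Phi(\gamma)\sim\sqrt{2\log\gamma}$ as $\gamma\to\infty$.*

**Corollary 4.** *Over any $N\le L^{1/3}$ periods, the optimal policy orders $N\mu$ up to a root-mean-square error $L^{o(1)}$. In the setting of Theorem 2, the variance of its $N$-period orders is $(N/L)^{1/2}L^{o(1)}$ times that of $N$-period demand.*

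**Remarks.**

- The best constant-order policy costs $(1+o(1))\sigma\sqrt{2\kappa}$ (see [11]). Theorem 1 therefore covers instances in which that policy is worse than optimal by a power of $L$.
- We obtain $\Phi$ as a limit, not in closed form.

## 4 Inventory dynamics under the optimal policy

The first lemma follows from Zipkin's structural results and is proved in Section 10.

**Lemma 5.** *There is a stationary rule $q$ with $J(q)=\mathrm{OPT}(L,\kappa)$, taking values between $0$ and the $\frac{\kappa}{\kappa+1}$-quantile of $\mathcal D$, with the following properties.*

1. *No signed policy $q'$ with $\sup_t\mathbb E|q'_t|<\infty$ has a smaller average cost.*
2. *Almost surely the following holds. Change the demands, within the support of $\mathcal D$, on an interval of at most $L$ periods. Let $a_+\ge0$ and $a_-\ge0$ be the largest increase and decrease of total demand on a subinterval. Then, for every $t$, the cumulative receipts through $t$ change by an amount in $[-a_-,a_+]$.*

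Raising $D_i$ by $x$ therefore lowers $Z_s$ by $0$ for $s<i$, by $x$ for $i\le s\le i+L$, and by an amount in $[0,x]$ afterwards. Hence, for every $s$,
$$Z_s-Z_t\text{ is nondecreasing in }D_i\text{ if }t-L\le i\le t,\text{ and nonincreasing in }D_i\text{ if }i>t.\tag{1}$$

### 4.1 The first-order condition

Suppose $\mathbb P(|\zeta_s|>xb)\le2e^{-x}$ for all $s$ and $x$, where $b$ and $1/\epsilon$ are polynomially bounded and $b\ge1$. A union bound gives
$$\mathbb E\sup_{s\le0}(|\zeta_s|-\epsilon|s|)\le Cb\log L.\tag{2}$$
The signed rule $D_{t-L-1}-\epsilon$, with $\epsilon=\sigma\sqrt L/\kappa$, has walk $-B_{L+1}(t)-\epsilon t$. By Lemma 5,
$$\mathrm{OPT}(L,\kappa)\le\mathbb E\sup_{s\le0}\big(B_{L+1}(s)-\epsilon|s|\big)+\sigma\sqrt L\le C\lambda\sqrt L.\tag{3}$$

Call $t$ a *stockout* if $X_t=0$. If stockouts had probability zero, the stock available for periods $-L,\dots,0$ would be at least $(L+1)\operatorname{ess\,sup}D$. Then $\mathbb EX_0\ge c_0L$, contradicting (3). So stockouts recur, and $\theta:=\mu-\mathbb Eq_0=\mathbb E\ell_0>0$.

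Since demand has no atoms, the values of $Z$ are almost surely distinct. The last stockout $\tau_u$ at or before $u$ is thus the unique minimizer of $Z$ on $(-\infty,u]$. Define
$$g_t=\#\{u:\tau_u=t\},\qquad R_t=\#\{u\ge t:\tau_u<t\}.$$
Here $R_t$ is the time to the next stockout, and $g_t=1+R_{t+1}-R_t$. By stationarity, an expected sum over $u$ with $t$ fixed equals the corresponding expected sum over $t$ with $u$ fixed. We call this *reindexing*.

The next lemma is the marginal optimality condition; de Kok [2] studies a related equation.

**Lemma 6.** $\mathbb E[g_t\mid\mathcal H_t]=1$ *and* $\mathbb E[R_t\mid\mathcal H_t]=\kappa$.

*Proof.* Let $\psi_t$ be bounded, stationary and $\mathcal H_t$-measurable. The signed rule $q_t+\epsilon(\psi_t-\psi_{t-1})$ has walk $Z+\epsilon\psi$. Differentiating its cost at $\epsilon=0$ gives $\mathbb E\psi_0=\mathbb E\psi_{\tau_0}=\mathbb E[g_0\psi_0]$. This is the first claim.

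Perturbing to $q-\epsilon$ and using monotone convergence gives $\mathbb ER_0=\mathbb E[-\tau_0]\le\kappa$. By the first claim, $\mathbb E[R_t\mid\mathcal H_t]=\mathbb E[R_{t+n}\mid\mathcal H_t]$. The right side tends to $\mathbb ER_0$ in $L^1$ by the zero-one law, so the left side is a constant $\kappa'\le\kappa$.

Finally, fix $r\in(\mathbb Eq_0,\mu)$. The constant rule $r$ has finite cost, and the derivative of the convex function $J(q+\epsilon(r-q))$ at $0+$ is
$$\mathbb E[R_0(r-q_0)]-\kappa(r-\mathbb Eq_0)=(\kappa'-\kappa)(r-\mathbb Eq_0).$$
This is nonnegative, so $\kappa'=\kappa$. ∎

Since $R_t\le L+R_{t+L}$, we obtain
$$\mathbb E[R_t\mid\mathcal F_{t-1}]\le\kappa+L.\tag{4}$$
Iterating Markov's inequality shows that $R_t$ and $g_t$ have exponential tails on the scale $\kappa+L$, conditionally on $\mathcal F_{t-1}$. The same tail bound holds unconditionally for $\tau_0$.

**Remark.** For any other stationary rule $q'$, Lemma 6 gives $J(q')-J(q)=\mathbb E[Z'_{\tau_0}-\inf_{s\le0}Z'_s]$. An optimal $q'$ therefore has the same stockouts as $q$. If $\mathcal D$ has support $[0,\infty)$, a stockout at $-1$ has positive probability given $\mathcal H_0$. On that event $\{D_0\ge q_0\}=\{D_0\ge q'_0\}$, which forces $q'=q$ when $q'\ge0$.

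### 4.2 A first bound on the orders

**Lemma 7.** *For $n\le L$, we have $\Delta_n(t)\le\lambda\sqrt n$ almost surely, and $\Delta_n(t)\ge-C\lambda\sqrt n$ outside a negligible event. In particular, $\theta\le C\lambda/\sqrt L$.*

*Proof.* If $g_t>0$, then $\Delta_n(t)\le B_n(t)$. By Lemma 6 and Cauchy–Schwarz, $\mathbb P(g_t>0\mid\mathcal H_t)\ge c_0(\kappa+L)^{-2}$. Since $B_n(t)$ is independent of $\mathcal H_t$, the upper bound follows.

For the lower bound it suffices to treat $n\le c_0L$. For $m\le\kappa/2$, (4) gives $\kappa\le m+(\kappa+L)\mathbb P(R_0\ge m\mid\mathcal H_0)$. So this probability is at least $\epsilon_0=1/(2+2p)$. Take $m=\lceil2n/\epsilon_0\rceil$.

Let $E$ be the event that $[0,m+n)$ is regular and $\Delta_n(m+n-1)<-4\lambda\sqrt m$. On $E$, a stockout in $[0,m)$ gives $X_{m-1}\le2\lambda\sqrt m$, and hence another stockout in $[m,m+n)$. Therefore
$$R_0-R_m\ge m\mathbf 1\{R_0\ge m\}-n-R_m\mathbf 1_{E^c}.$$
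The left side has conditional mean zero given $\mathcal H_0$. It follows that $\mathbb P(E^c\mid\mathcal H_0)\ge c_0(\kappa+L)^{-2}$.

Beyond $\mathcal H_0$, the sum $\Delta_n(m+n-1)$ depends on an interval of fewer than $m+n$ demands. By the last estimate, some regular realization of that interval makes the sum at least $-4\lambda\sqrt m$. By Lemma 5, every other regular realization changes it by at most $4\lambda\sqrt{m+n}$. ∎

### 4.3 The cost of delay

Let $q^K_t=q_{t-K}$, with walk $Z^K$. Define
$$b^K_u=\max\{Z^K_{\tau_u}-Z^K_s:\ s\le u,\ |s-\tau_u|\le L/4\}\ge0.$$

**Lemma 8.** *For $1\le K\le L$, we have $\mathbb Eb_0^K\le C\lambda K/\sqrt L$.*

*Proof.* Delete the demands of periods $-K,\dots,-1$. That is, put $D'_t=D_t$ for $t\ge0$ and $D'_t=D_{t-K}$ for $t<0$. Apply the optimal rule to $D'$, and mark the resulting quantities with primes. They have the original law, and $q'_t$ is $\mathcal H_t$-measurable. Also $X'_{-1}=X_{-1-K}$, and $q'_t=q_{t-K}$ for $t\le L$.

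Summation by parts gives
$$\sum_{t=0}^T(g_tX'_t+R_t\ell'_t)=\sum_{t=0}^T\big(X'_t-R_t(q'_t-D_t)\big)+R_{T+1}X'_T-R_0X'_{-1}.$$
The same identity holds without primes, and then its left side is zero. Subtract the two and take expectations. The sums on the right cancel, by Lemma 6.

The variables $X_T$ and $X'_T$ are the same square-integrable function of two i.i.d. sequences that agree on $[0,T]$. Hence $X_T-X'_T\to0$ in $L^2$, and
$$\mathbb E\sum_{t\ge0}(g_tX'_t+R_t\ell'_t)=\mathbb E[R_0(X_{-1}-X_{-1-K})]=\sum_{i=1}^K\mathbb E[R_0(q_{-i}-D_{-i}+\ell_{-i})].\tag{5}$$

We bound each term on the right. We have $\mathbb E[R_0(q_{-i}-\mu)]=-\kappa\theta$, and $\mathbb E[R_0\ell_{-i}]\le(\kappa+L)\theta$ by (4). Writing $R_0=R_L+\sum_{t=0}^{L-1}(1-g_t)$ gives
$$-\mathbb E[R_0(D_{-i}-\mu)]=\mathbb E[g_0B_L(-i)]\le\lambda\sqrt L+\mathrm{neg}.$$
By Lemma 7, (5) is at most $C\lambda K\sqrt L$.

The sum on the left of (5) is at least
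$$\sum_{u:\tau_u\ge0}\Big(X'_{\tau_u}+\sum_{\tau_u<t\le u}\ell'_t\Big)=\sum_{u:\tau_u\ge0}\Big(Z'_{\tau_u}-\min_{s\le u}Z'_s\Big).$$
When $\tau_u\in[L/4,3L/4]$, the term indexed by $u$ is at least $b^K_u$. Reindexing shows that (5) is at least $(L/2-1)\mathbb Eb_0^K$. ∎

## 5 Near-ties for the minimum

We start with a Sperner-type argument, applied after a Bernoulli decomposition as in [1].

**Lemma 9.** *Let $W$ be an interval of $m\le L$ periods, with total demand $S$.*

1. *Let $G$ be a nondecreasing or nonincreasing function of these demands, with values in $[0,1]$. For $a\ge1$ and any $x$,*
$$\mathbb E[G;\,|S-x|\le a]\le Ca\lambda m^{-1/2}\,\mathbb EG+\mathrm{neg}.$$
2. *If $m\ge\lambda^6$, the demands on $W$ can be randomly raised so that, outside a negligible event, $S$ increases by more than $\sqrt m/\lambda^3$. Off that event, the law of the new demands is at most $1+1/\lambda$ times the original law. The demands can likewise be lowered.*

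*Proof.* We may assume $m\ge C\lambda^2$, since otherwise part 1 is trivial. Write $D_i=F^{-1}(V_i+\xi_i/2)$, where $F$ is the distribution function, $V_i$ is uniform on $(0,1/2)$ and $\xi_i$ is a fair bit. Call $i$ *active* if switching $\xi_i$ changes $D_i$ by at least $c_0$. For small $c_0$, there are $m'\ge m/4$ active indices outside a negligible event.

Condition on everything except the active bits. Generate these by choosing a uniform maximal chain in $\{0,1\}^{m'}$ and an independent level $j$ with binomial weights $\pi_j$. Outside a negligible event, $|j-m'/2|\le\lambda\sqrt{m'}$. For such $j$ and $|d|\le\sqrt{m'}/\lambda$,
$$\pi_{j+d}/\pi_j=\exp\big(O(|d|\lambda/\sqrt{m'})\big).$$

At most $Ca$ levels of the chain have $|S-x|\le a$. For each of them, compare $\pi_jG_j$ with the next $\sqrt{m'}/\lambda$ levels in the direction in which $G$ increases. This proves part 1. For part 2, move $\lceil C\sqrt m/\lambda^3\rceil$ steps along the chain. ∎

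A period $s\le u$ is *$a$-low for $u$* if $Z_s\le Z_{\tau_u}+a$. An interval is $a$-low if it contains such a period.

**Lemma 10.**

1. *Let $I$ be an interval with $|I|\le L/8$, let $m\le L/8$, and let $\mathcal G=\mathcal F_v$ with $v\le\min I-L/2$. Let $a\ge1$ and $a'\in[0,a]$ be $\mathcal G$-measurable, and let $A$ be the event that $I$ is $a'$-low for $u$. Let $A^*$ be the event that, in addition, some $a$-low period lies more than $m$ periods before $I$, or between $m+1$ and $L/2$ periods after $I$. Then*
$$\mathbb P(A^*\mid\mathcal G)\le Ca\lambda m^{-1/2}\,\mathbb P(A\mid\mathcal G)+\mathrm{neg}.$$
2. *For constant $a\ge1$, the probability that some period at distance at least $L/2$ from $\tau_0$ is $a$-low for $0$ is at most $Ca\lambda/\sqrt L$.*

*Proof.* For an earlier low period, let $W$ be the $m$ periods just before $I$, and condition on all other demands. By (1), $\mathbf 1_A$ is nondecreasing in the demands on $W$. The difference
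$$\min_{s\in I,\,s\le u}Z_s-\min_{s<\min W}Z_s$$
is a constant minus $S$, and it lies in $[-a,a]$ on the event in question. Now apply Lemma 9.

For a later low period, let $W$ be the $m$ periods just after $I$. Then $\mathbf 1_A$ is nonincreasing in the demands on $W$. The minimum of $Z$ over $(\max W,\,u\wedge(\max I+L/2)]$, less its minimum over $I$, is again a constant minus $S$. This proves part 1.

For part 2, cover $(-L^{2p},0]$ by consecutive blocks of length $m=\lfloor L/8\rfloor$. This range contains $\tau_0$ outside a negligible event. Let $\mathcal N$ count the $a$-low blocks. Let $\mathcal N'$ count those that have an $a$-low period more than $m$ periods before them. Then $\mathcal N\le2+\mathcal N'$, and part 1 gives
$$\mathbb E\mathcal N'\le Ca\lambda L^{-1/2}(2+\mathbb E\mathcal N')+\mathrm{neg}.$$
We may assume $Ca\lambda L^{-1/2}\le1/2$. The event in part 2 forces $\mathcal N'\ge1$, so the claim follows. ∎

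## 6 Upper bound on the fluctuations of optimal orders

### 6.1 From near-ties to regularity

Fix $k\ge\lambda^5$, and put $k_0=\lfloor k/\lambda^3\rfloor$ and $k_1=\lfloor k\lambda^7\rfloor$. Assume $k_1\le L/8$. Fix an integer $w\in[1,k_0]$ and put $\eta=8\lambda\sqrt w$. Define
$$\chi_t=\mathbb E\big[\#\{u:\tau_u=t,\text{ and some }s>t+L/2\text{ is }\eta\text{-low for }u\}\mid\mathcal H_t\big].$$
Call $t$ *good* if $\Delta_k(t)\ge-\sqrt k$ and $\chi_t\le\lambda^{-2}\sqrt{w/k}$. Reindexing and Lemma 10 give $\mathbb E\chi_t\le C\eta\lambda/\sqrt L$. Hence
$$\mathbb P\big(\chi_t>\lambda^{-2}\sqrt{w/k}\big)\preceq\sqrt{k/L}.\tag{6}$$
For $m\le L/2$, let
$$\mathcal E_t(n)=\sum_{K=1}^{2m}\big(|\Delta_n(t-K)-\Delta_n(t)|-\eta\big)^+ .$$
The next lemma is the main step. It says that, looking back from a good time, the $n$-period order totals are nearly all equal for some $n$ comparable to $k$.

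**Lemma 11.** $\displaystyle\mathbb E\Big[\mathbf 1\{t\text{ good}\}\min_{k_0\le n\le k_1}\mathcal E_t(n)\Big]\preceq\frac{m^2\sqrt k}{\eta\sqrt L}.$

*Proof.* In Steps 1 and 2, all expectations are conditional on $\mathcal H_t$, and $t$ is good.

*Step 1: resampling often moves the minimum.* By (1), $g_t$ is nondecreasing in $D_{t-L},\dots,D_t$. It vanishes unless $B_k(t)\ge\Delta_k(t)$. Harris's inequality [5] states that nondecreasing functions of independent variables are nonnegatively correlated. With the central limit theorem, it gives
$$\mathbb E[g_tB_k(t)]=\mathbb E\big[g_t\max(B_k(t),\Delta_k(t))\big]\ge\mathbb E\max(B_k(t),-\sqrt k)\ge c_0\sqrt k.$$
The last $2k_0$ demands contribute at most $\lambda\sqrt{2k_0}+\mathrm{neg}=o(\sqrt k)$ to the left side.

For $k_0\le j<k$, let $W_j=(t-j-w,t-j]$, with total demand $S_j$. Each period in $(t-k,t-2k_0]$ lies in $w$ of these windows, and each demand in them is nonnegatively correlated with $g_t$. So $\sum_j\operatorname{Cov}(g_t,S_j)\ge c_0w\sqrt k$.

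Let a superscript $j$ mark the system in which the demands on $W_j$ are independently resampled. By exchangeability,
$$\operatorname{Cov}(g_t,S_j)=\mathbb E[(g_t-g_t^j)^+(S_j-S^j_j)].$$
From now on we restrict to the event that both versions of $W_j$ are regular. Then $|S_j-S_j^j|\le2\lambda\sqrt w$, and hence
$$\sum_j\mathbb E\,\#\{u:\tau_u=t\ne\tau^j_u\}\ge c_0\sqrt{wk}/\lambda.\tag{7}$$

*Step 2: it usually moves back by between $k_0$ and $k_1$ periods.* By Lemma 5, $|Z-Z^j|\le\eta/2$ everywhere. So the minimizer of either walk is $\eta$-low for the other. Also, $Z-Z^j$ is constant on $[t-j,t+L/2]$, so a new minimizer lies outside that interval.

The case $\tau^j_u>t+L/2$ contributes at most $k\chi_t\le\sqrt{wk}/\lambda^2$ to (7). For the case $\tau_u^j<t-k_1$, apply Lemma 10 with $I=\{t\}$ and $a'=0$, and sum over $u$. This case contributes at most
$$Ck\eta\lambda/\sqrt{k_1}\le C\sqrt{wk}/\lambda^{3/2}.$$
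Both contributions are small compared with (7). Thus the $\mathcal H_t$-measurable weights
$$\omega_t(n)=\sum_j\mathbb E\,\#\{u:\tau_u=t,\ \tau_u^j=t-n\}$$
satisfy $\sum_{n=k_0}^{k_1}\omega_t(n)\ge c_0\sqrt{wk}/\lambda$.

*Step 3: each move tests the delayed policy.* Suppose $\tau_u=t$ and $\tau^j_u=t-n$, with $n\le k_1$. The orders received through $t$ are the same in the two systems. Put $x=\Delta_n(t-K)-\Delta_n(t)$. Then
$$b_u^K\ge Z^K_t-Z^K_{t-n}\ge x-\eta,$$
and in the same way $b_u^{K,j}\ge-x-\eta$. Hence $b_u^K+b_u^{K,j}\ge(|x|-\eta)^+$.

Now take unconditional expectations. Reindex so that $u=0$ and the sum runs over the right endpoint of the resampled window. In each system this endpoint lies within $k_1$ of the minimizer, and each system has the original law. Therefore
$$\mathbb E\sum_{n=k_0}^{k_1}\omega_t(n)\big(|\Delta_n(t-K)-\Delta_n(t)|-\eta\big)^+\le Ck_1\,\mathbb Eb^K_0 .$$
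Sum over $K$, apply Lemma 8, and divide by the lower bound from Step 2. ∎

### 6.2 Proof of Theorem 1

Assume $\delta\le3/4$, and put $A=7+11/\delta$. Consider $\lambda^{A+6}\le N\le L/32$, and take $k=\lfloor N/\lambda^A\rfloor$ and $m=16N$. We shall repeatedly use the identity
$$\sum_{i<n}\Delta_M(t-i)=\sum_{i<M}\Delta_n(t-i),\tag{8}$$
where both sums start at $i=0$.

*There are many good times.* By (8) and Lemma 7, outside a negligible event the average of $\Delta_k(t)$ over $t\in(0,m]$ is at least $-C\lambda k/\sqrt m\ge-\sqrt k/2$. Since $\Delta_k\le\lambda\sqrt k$, at least $m/(4\lambda)$ of these times have $\Delta_k(t)\ge-\sqrt k$. By (6), at least $m/(8\lambda)$ of them are good, except on an event of probability $\preceq\sqrt{k/L}$.

Let $\mathcal E$ be the minimum of $\mathcal E_t(n)$ over good $t\in(0,m]$ and $n\in[k_0,k_1]$. Lemma 11 and Markov's inequality give
$$\mathbb P(\mathcal E>N\eta)\preceq\sqrt{k/L}+\frac{N\sqrt k}{\eta^2\sqrt L}\preceq\frac{N^{3/2}}{w\sqrt L}.\tag{9}$$

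*A recursion across scales.* Let $(t,n)$ attain $\mathcal E$. For $M\in\{N,m\}$, (8) gives
$$\Big|\sum_{i<n}\Delta_M(-i)-M\Delta_n(t)\Big|\le M\eta+\mathcal E.$$
Eliminate $\Delta_n(t)$ between these two inequalities, and use $\Delta_M(0)-\Delta_M(-i)=\Delta_i(0)-\Delta_i(-M)$. We obtain
$$T:=\big(|\Delta_N(0)|-\tfrac1{16}|\Delta_m(0)|-U\big)^+\le2(N\eta+\mathcal E)/k_0,$$
where
$$U=\frac1{k_0}\sum_{i<k_1}\big(2|\Delta_i(0)|+|\Delta_i(-N)|+|\Delta_i(-m)|\big).$$

The variable $T$ does not depend on $w$. By (9), for each $w\le k_0$ it exceeds $4N\eta/k_0\preceq\sqrt w$ with probability $\preceq N^{3/2}/(w\sqrt L)$. By Lemma 7, $T\preceq\sqrt{k_0}$ outside a negligible event. Summing over the values of $w$ that are powers of two gives $\mathbb ET^2\preceq1+N^{3/2}/\sqrt L$. Thus
$$\|\Delta_N\|\le\tfrac1{16}\|\Delta_{16N}\|+C\lambda^{10}\max_{i\le N\lambda^{7-A}}\|\Delta_i\|+\lambda^C\big(1+N^{3/4}L^{-1/4}\big).\tag{10}$$

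Put $v(N)=N^\delta+N^{3/4}L^{-1/4}$ and $\Gamma=\max_{N\le L}\|\Delta_N\|/v(N)$. We have $v(16N)\le8v(N)$, and $v(i)\le\lambda^{-11}v(N)$ for $i\le N\lambda^{7-A}$. So (10) gives $\|\Delta_N\|/v(N)\le\frac34\Gamma+\lambda^C$.

For $N<\lambda^{A+6}$ or $N>L/32$, Lemma 7 directly gives $\|\Delta_N\|\preceq v(N)$. Hence $\Gamma\preceq1$. ∎

## 7 The optimal cost

We use the Komlós–Major–Tusnády theorem [9]. It states that the first $m$ partial sums of centered i.i.d. variables with variance one and an exponential moment can be coupled with Brownian motion so that their maximal discrepancy exceeds $C\log m+x$ with probability at most $Ce^{-c_0x}$.

**Lemma 12.** *Let $\mathcal D'$ be another demand distribution satisfying our assumptions, with variance $\sigma'^2$ and optimal cost $\mathrm{OPT}'$. Let $m\le L$ and $m'$ be positive integers with $\rho=m'/m\in[1/3,3]$, and let $L'\ge\rho(L+2m)$. Then, with $C$ also depending on $\mathcal D'$,*
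$$\mathrm{OPT}(L,\kappa)/\sigma\le\rho^{-1/2}\,\mathrm{OPT}'(L',\rho\kappa)/\sigma'+C\lambda\sqrt{L/m}.$$

*Proof.* By Lemma 5 we may use signed policies. We may therefore center both demands and scale them to variance one.

Cut time into blocks of $m$ periods for $\mathcal D$ and $m'$ periods for $\mathcal D'$. Couple corresponding blocks, independently across blocks, through one Brownian motion. Within a block, the discrepancy $\max_i|S_i-\rho^{-1/2}S'_{\lfloor\rho i\rfloor}|$ between the partial sums then has exponential tails on the scale $\log L$. The signed discrepancies $e_j$ at the ends of the blocks are i.i.d. with mean zero. The manager can sample each primed block once the corresponding real block has been observed.

Let $Q'$ and $Z'$ be the cumulative receipts and the walk of the optimal primed system. Take real cumulative receipts
$$Q_t=\rho^{-1/2}Q'_{\lfloor\rho t\rfloor}+\sum_{j:\text{ block }j\text{ ends by }t-L-1}e_j-t/\kappa,$$
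up to an additive constant. This policy is admissible because $L'\ge\rho(L+2m)$.

Its walk is $\rho^{-1/2}Z'_{\lfloor\rho t\rfloor}-\zeta_t-t/\kappa$. Here $\zeta_t$ consists of at most $L/m+2$ consecutive terms $e_j$ and one partial-block discrepancy. So $\zeta_t$ has exponential tails on the scale $\sqrt{L/m}\log L$.

By (2), mean inventory is at most $\rho^{-1/2}\mathbb EX'_0+C\lambda\sqrt{L/m}$. The rate of lost sales is $\rho^{1/2}\mathbb E\ell'_0+1/\kappa$. Adding the two costs proves the lemma. ∎

**Proof of Theorem 3.** Put $F_{\mathcal D}(L,\gamma)=\mathrm{OPT}(L,\gamma L)/(\sigma\sqrt L)$. For $L'\in[L/2,2L]$, apply Lemma 12 with $m=\lceil L^{2/3}\rceil$ and $m'=\lfloor mL'/(L+2m)\rfloor$. Then $\rho\le L'/L$ and $\rho=(L'/L)(1-O(L^{-1/3}))$. Monotonicity in $\kappa$, the bound (3) and symmetry give
$$|F_{\mathcal D}(L,\gamma)-F_{\mathcal D'}(L',\gamma)|\le C\lambda L^{-1/3}.$$
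These errors are summable along $L,2L,4L,\dots$. So $F_{\mathcal D}(L,\gamma)$ converges, at the stated rate, to a limit $\Phi(\gamma)$ that does not depend on $\mathcal D$. The limit is concave and nondecreasing because $\mathrm{OPT}$ is an infimum of nondecreasing affine functions of $\kappa$.

For a lower bound on $\Phi$ we use the comparison of [7]. We have
$$X_0-\sum_{i=-L}^0\ell_i=H-B_{L+1}(0),$$
where $H$ is $\mathcal H_0$-measurable. So $\mathrm{OPT}$ is at least the newsvendor cost for $L+1$ periods of demand with penalty $\kappa/(L+1)$. With $\xi$ standard normal, the limit gives
$$\Phi(\gamma)\ge\min_x\mathbb E[(x-\xi)^++\gamma(\xi-x)^+]\sim\sqrt{2\log\gamma}.$$

For an upper bound, apply Donsker's theorem to (3); exponential maximal inequalities supply uniform integrability. With $\mathsf B$ a Brownian motion,
$$\Phi(\gamma)\le1+\mathbb E\sup_{s\ge0}(\mathsf B_{s+1}-\mathsf B_s-s/\gamma).$$
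On each unit interval, the maximum of $\mathsf B_{s+1}-\mathsf B_s$ exceeds $C+x$ with probability at most $e^{-x^2/2}$, by the Borell–TIS inequality. A union bound gives $\Phi(\gamma)\le\sqrt{2\log\gamma}+C$ for large $\gamma$. ∎

Choose $\gamma_0$ so that $\Phi(\gamma')-\Phi(\gamma'/2)\le\Phi(\gamma')/8$ for all $\gamma'\ge\gamma_0/2$. Let $\gamma\ge\gamma_0$, $k\le L$ and $\gamma'=\gamma L/(L+k)$. Concavity gives $\Phi(\gamma)\le(1+k/(4L))\Phi(\gamma')$, while $\sqrt{1+k/L}\ge1+3k/(8L)$.

The delayed rule $q^k$ is admissible for lead time $L+k$. So Theorem 3 gives, for $\kappa=\gamma L$ and $L^{2/3+\delta}\le k\le L$,
$$J(q^k)-J(q)\ge\mathrm{OPT}(L+k,\kappa)-\mathrm{OPT}(L,\kappa)\ge c_0k/\sqrt L.\tag{11}$$

## 8 Lower bound on the fluctuations of optimal orders

In this section $\kappa\le pL$ and $\delta>0$ is fixed. We show that smooth orders would be cheaper to delay than (11) permits. The main task is to exclude the possibility that rare order patterns carry most of that cost.

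### 8.1 How long an interval stays low

**Lemma 13.** *Let $1\le a\le L^{1/2-\delta/4}$. Given $\mathcal F_v$, the time after $v$ until total lost sales exceed $a$ has exponential tails on the scale $L$. Once this has happened, no period $s\le v$ is $a$-low.*

*Proof.* By (4), a stockout occurs in $(v+L,v+CL]$ with conditional probability at least $1/2$. Cover this range by $O(1)$ blocks $I$ of length at most $L/4$.

If $I$ contains a stockout and total lost sales since $v$ are at most $a$, then $\min_IZ-\min_{s\le v}Z_s\in[-a,0]$. Lemma 9, applied with $G=1$ to the $\lfloor L/4\rfloor$ periods before $I$, shows that this has probability $o(1)$. So lost sales exceed $a$ by time $v+CL$ with probability at least $1/4$, and we iterate.

The last claim holds because total lost sales equal the decrease of the running minimum of $Z$. ∎

**Lemma 14.** *Let $I$ be an interval of length $n\le L^{1-\delta}$, and let $\mathcal G=\mathcal H_{\max I+4n}$. Let $\nu$ be the number of $u$ for which $I$ is $\lambda^2\sqrt n$-low. Then $\mathbb E[\nu\mid\mathcal G]\preceq n$ outside a negligible event.*

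*Proof. Step 1: exact minimizers.* Let $j\le L^{1-\delta/2}$ and $u_1\le v+L/3$. Let $\bar\nu(j)$ be the essential supremum, over such $v$ and $u_1$, of
$$\mathbb E\big[\#\{u\le u_1:\tau_u\in(v,v+j]\}\mid\mathcal H_{v+j}\big]$$
on the event that the last $j$ demands recorded in $\mathcal H_{v+j}$ form a regular interval. By Lemma 6, $\bar\nu(1)\le1$.

Split $(v,v+j]$ at $v+j'$, where $j'=\lceil j/2\rceil$. The second part contributes at most $\bar\nu(j-j')$. For the first part, put $j^*=\lceil j\lambda^9\rceil$ and make three modifications:

- resample the demands recorded in $\mathcal H_{v+j}$ but not in $\mathcal H_{v+j'}$;
- raise the demands on $(v-j^*,v]$, using Lemma 9;
- lower the demands on $(v+j',v+j'+j^*]$, using Lemma 9.

After a constant is subtracted, the resampling leaves $Z$ unchanged on $[v-j^*,v+j']$. Outside a negligible event it moves $Z$ by at most $2\lambda\sqrt j$ elsewhere, by Lemma 5.

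The other two modifications affect no order received by $u_1$. Relative to $(v,v+j']$, they lower $Z$ nowhere, and they raise it by more than $\lambda^{3/2}\sqrt j$ beyond the two windows. So if $\tau_u\in(v,v+j']$ originally, then $\tau_u\in(v,v+j'+j^*]$ afterwards.

The modified demands have law at most $1+3/\lambda$ times the true law given $\mathcal H_{v+j'}$. Lemma 6 accounts for the extra $j^*$ periods. Therefore
$$\bar\nu(j)\le(1+3/\lambda)\big(\bar\nu(j')+\bar\nu(j-j')\big)+2j^*.$$
This recursion has depth $O(\log L)=o(\lambda)$, so $\bar\nu(j)\preceq j$.

*Step 2: low intervals.* Let $u_1=\max I+\lfloor L/4\rfloor$, and let $\nu_1$ count the $u\le u_1$ included in $\nu$. Put $n^*=\lceil n\lambda^{11}\rceil$. Raise the demands on the $n^*$ periods before $I$, and lower them on the $n^*$ periods after $I$.

Each total changes by more than $\lambda^2\sqrt n$. So each $u$ counted by $\nu_1$ now has $\tau_u$ within $n^*$ of $I$. Lemma 9 and Step 1 give $\mathbb E[\nu_1\mid\mathcal G]\preceq n$ outside a negligible event.

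If $I$ is low for some $u>u_1$, then it is low for $u_1$, and $\nu_1\ge\lfloor L/4\rfloor$. By Lemma 13, the conditional expected number of such $u$ is at most $C\,\mathbb E[\nu_1\mid\mathcal G]$. ∎

### 8.2 Proof of Theorem 2

Let $k\le L^{1-\delta}$ be a power of two with $k\ge\lambda^2$, and put $\varphi_t=-\Delta_k(t)$. Then $Z^k=Z+\varphi$ up to a constant.

For an interval $I$ whose length $n<k$ is a power of two, let $a_I$ be one plus the oscillation of $\varphi$ on the periods within $4n$ of $I$. For $|I|=k$, let $a_I=1+2\max_I|\varphi|$. Write $a_n$ for a variable with the law of $a_I$ when $|I|=n$.

**Lemma 15.** *With $n$ ranging over powers of two,*
$$J(q^k)-J(q)\le\frac{Ck}{\lambda\sqrt L}+\lambda^C\sum_{n\le k}\frac{\mathbb Ea_n^2}{\sqrt n}.$$

*Proof.* Write $\tau=\tau_0$. By Lemma 6, $\mathbb E\varphi_\tau=\mathbb E\varphi_0$. Hence
$$J(q^k)-J(q)=\mathbb Eb,\qquad b=\max_{s\le0}\big(\varphi_\tau-\varphi_s-(Z_s-Z_\tau)\big).$$
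By Lemmas 7 and 13, the following hold outside a negligible event. The maximizer $s$ is $\lambda^2\sqrt k$-low, both $s$ and $\tau$ lie in $(-L^2,0]$, and $a_I\le\lambda^2\sqrt{|I|}$ for every $I$ meeting that range.

Put $d=|s-\tau|$. If $d\le1$, then $b\le C\lambda$. Otherwise we choose a scale $n$ and one of the two periods $s,\tau$:

- if $2n\le d<4n$ for a power of two $n<k$, choose this $n$ and the period $\tau$;
- if $d\ge2k$, choose $n=k$ and the period with the larger $|\varphi|$.

Let $I$ be any of the $n$ intervals of length $n$ containing the chosen period. Then $b\le a_I$, both periods are $a_I$-low, and the other period is more than $n$ away from $I$.

Suppose first that the other period lies before $I$, or at most $L/2$ after it. Average over the $n$ choices of $I$, reindex, and apply Lemmas 10 and 14. The contribution of scale $n$ to $\mathbb Eb$ is at most
$$\frac1n\,\mathbb E\Big[a_I\cdot\frac{Ca_I\lambda}{\sqrt n}\,\mathbb E[\nu\mid\mathcal G]\Big]+\mathrm{neg}\preceq\frac{\mathbb Ea_n^2}{\sqrt n}.$$

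In the remaining case, $n=k$ and $d\ge L/2$. Put $a^*=\sqrt k/\lambda$. By part 2 of Lemma 10, intervals with $a_I\le a^*$ contribute at most
$$C(a^*)^2\lambda/\sqrt L=Ck/(\lambda\sqrt L).$$
By Lemma 14, the other intervals contribute $\preceq\mathbb E[a_k;\,a_k>a^*]\preceq\mathbb Ea_k^2/\sqrt k$. ∎

We now complete the proof of Theorem 2. Take $p\ge\gamma$ and $\delta<(1-\alpha)/3$, and let $k$ be the power of two in $[2NL^\delta,4NL^\delta)$.

Decompose intervals dyadically. This bounds $a_n$ by one plus a constant times a sum, over powers of two $i\le9n$, of the maximum of $O(n/i)$ variables distributed as $|\Delta_i(0)|$. Bound each squared maximum either by a sum of squares or by Lemma 7. This gives
$$\frac{\mathbb Ea_n^2}{\sqrt n}\preceq1+\sum_i\min\Big\{\frac{\sqrt n}{i}\|\Delta_i\|^2,\ \frac i{\sqrt n}\Big\}.$$

Terms with $i\le\sqrt n$ are at most $1$. By Theorem 1, terms with $\sqrt n<i\le N$ are at most $L^{o(1)}(1+\sqrt{kN/L})$. For $i>N$, the triangle inequality and Theorem 1 give
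$$\|\Delta_i\|\le(i/N)\|\Delta_N\|+N^{3/4}L^{-1/4+o(1)}.$$

Combining these bounds with Lemma 15 and (11) yields
$$\frac k{\sqrt L}\le L^{o(1)}\Big(1+\sqrt{\frac{kN}L}+\frac{k^{3/2}}{N^2}\|\Delta_N\|^2\Big).$$
The first two terms on the right are smaller than the left side by a power of $L$. Hence
$$\|\Delta_N\|^2\ge N^{3/2}L^{-1/2-\delta/2-o(1)},$$
and $\delta$ can be taken arbitrarily small.

By Lemma 7, $(\mathbb E\Delta_N)^2\preceq N^2/L$, which is of lower order because $\alpha<1$. So the same lower bound holds for the variance. Theorem 1 supplies the upper bound. ∎

Corollary 4 follows directly from Theorems 1 and 2.

## 9 Conclusion

When the lead time and the penalty are both large, the optimal lost sales policy smooths demand according to a power law. Its cumulative orders fluctuate with exponent $3/4$, and its cost depends on demand, to leading order, only through the variance.

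Several questions remain open. We expect the lower bound to hold for every $\gamma>0$ and down to $N=L^{1/3}$; the missing ingredient is an estimate like (11) in those ranges. We have not treated demand with atoms, removed the logarithmic factors, or identified the limiting order process, which we conjecture to be locally a fractional Brownian motion with random amplitude. Finally, the exponent suggests heuristics that weight an outstanding order of age $j$ by $j^{-1/4}$. We prove no guarantee for them.

## 10 Appendix

### Proof of Lemma 5

Consider the problem with discount factor $\beta<1$, and let $V_\beta$ be its value from the empty state. Record the state as $y=(S,Q_t,\dots,Q_{t+L-1})$, consisting of cumulative sales and cumulative scheduled receipts. Let $G(y,Q)$ be the optimal cost after choosing $Q_{t+L}=Q\ge Q_{t+L-1}$.

We use the following results of Zipkin [21], which pass to the infinite horizon by value iteration.

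- $G$ is convex and submodular, and it is unchanged when a constant is added to all coordinates.
- The smallest minimizer $\Psi(y)$ is nondecreasing and commutes with adding constants.
- The resulting order never exceeds the $\frac\kappa{\kappa+1}$-quantile of demand.

*The discounted policy has property 2.* Receipts during the modified interval are unchanged. During that interval, the recursion $S_t=\min(S_{t-1}+D_t,Q_t)$ shows that cumulative sales change by an amount in $[-a_-,a_+]$. This recursion and $\Psi$ are both monotone and commute with constants. So all later changes stay in the same range.

*The constraint $q\ge0$ never binds.* The total discounted cost is convex in the orders, signed or not. Let $m_t$ be the conditional expected marginal cost of the order placed in period $t$, with later orders held fixed. It exists because demand has no atoms.

Optimality gives $m_t\ge0$, with equality when the order is positive. By convexity, $m_t$ is also the right derivative of $G(y_t,\cdot)$ at the chosen $Q$. The first order from the empty state is positive, so $m_0=0$.

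Suppose $m_t=0$ and the next order is zero. Then the same $Q$ is chosen at the state $y_{t+1}\ge y_t$, and submodularity gives $m_{t+1}\le m_t=0$. Thus all $m_t$ vanish, and the policy is optimal among signed policies. Consequently $\limsup_{\beta\uparrow1}(1-\beta)V_\beta$ is at most the average cost of every policy in property 1.

*Passage to a stationary rule.* Start the discounted policy at time $-T$, where $T$ is independent of demand and $\mathbb P(T=t)=(1-\beta)\beta^t$. Denote its orders by $\tilde q_t$, equal to zero before the start. Its expected cost in period $0$ is $(1-\beta)V_\beta$. Its expected lost sales in period $0$ are at least $\mu-\mathbb E\tilde q_0$, since $\mathbb E\tilde X_{-1}=\beta\,\mathbb E\tilde X_0$.

Let $q^{(\beta)}$ be the stationary rule whose value at time $0$ is $\mathbb E[\tilde q_0\mid\text{demands}]$. For fixed $t$, the variable $q_t^{(\beta)}$ differs from $\mathbb E[\tilde q_t\mid\text{demands}]$ by $O(1-\beta)$, uniformly. So $q^{(\beta)}$ has property 2 up to an error that vanishes for each fixed $t$. For fixed $n$, Jensen's inequality gives
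$$\mathbb E\max_{0\le j\le n}\sum_{-j<i\le0}\big(q_i^{(\beta)}-D_i\big)+\kappa\big(\mu-\mathbb Eq_0^{(\beta)}\big)\le(1-\beta)V_\beta+o(1).$$

These rules are uniformly bounded. By weak compactness and Mazur's lemma, convex combinations of them with $\beta\to1$ converge almost surely to a rule $q$. They are uniformly Lipschitz in each demand. Hence they also converge at every finite modification, within the support, of almost every demand sequence. So $q$ has property 2.

The left side of the last display is convex in the rule. Passing to the limit and then letting $n\to\infty$ gives $J(q)\le\limsup_{\beta\uparrow1}(1-\beta)V_\beta$. Since $q\ge0$, this proves both $J(q)=\mathrm{OPT}(L,\kappa)$ and property 1. ∎

## References

1. M. Aizenman, F. Germinet, A. Klein and S. Warzel, On Bernoulli decompositions for random variables, concentration bounds, and spectral localization, *Probab. Theory Related Fields* 143 (2009).
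2. T. de Kok, Fixed non-stockout-probability policies for the single-item lost-sales model, preprint (2023).
3. D. A. Goldberg, D. A. Katz-Rogozhnikov, Y. Lu, M. Sharma and M. S. Squillante, Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times, *Math. Oper. Res.* 41 (2016); arXiv:1211.4063.
4. D. A. Goldberg, M. I. Reiman and Q. Wang, A survey of recent progress in the asymptotic analysis of inventory systems, *Prod. Oper. Manag.* 30 (2021).
5. T. E. Harris, A lower bound for the critical probability in a certain percolation process, *Proc. Cambridge Philos. Soc.* 56 (1960).
6. W. T. Huh, G. Janakiraman, J. A. Muckstadt and P. Rusmevichientong, Asymptotic optimality of order-up-to policies in lost sales inventory systems, *Management Sci.* 55 (2009).
7. G. Janakiraman, S. Seshadri and J. G. Shanthikumar, A comparison of the optimal costs of two canonical inventory systems, *Oper. Res.* 55 (2007).
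8. S. Karlin and H. Scarf, Inventory models of the Arrow–Harris–Marschak type with time lag, in *Studies in the Mathematical Theory of Inventory and Production*, Stanford University Press (1958).
9. J. Komlós, P. Major and G. Tusnády, An approximation of partial sums of independent RV's, and the sample DF. II, *Z. Wahrsch. Verw. Gebiete* 34 (1976).
10. R. Levi, G. Janakiraman and M. Nagarajan, A 2-approximation algorithm for stochastic inventory control models with lost sales, *Math. Oper. Res.* 33 (2008).
11. P. Moradi, J. Arts and M. Drent, Asymptotic optimality of projected inventory level policies for lost sales inventory systems with large leadtime and penalty cost, arXiv:2504.10132.
12. T. E. Morton, Bounds on the solution of the lagged optimal inventory equation with no demand backlogging and proportional costs, *SIAM Rev.* 11 (1969).
13. M. I. Reiman, A new and simple policy for the continuous review lost sales inventory model, manuscript (2004).
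14. X. Ros-Oton and J. Serra, The Pohozaev identity for the fractional Laplacian, *Arch. Ration. Mech. Anal.* 213 (2014).
15. W. Tong and Y. Xu, Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models, arXiv:2611.24889.
16. W. van Jaarsveld and J. Arts, Projected inventory level policies for lost sales inventory systems: asymptotic optimality in two regimes, *Oper. Res.* (2024); arXiv:2101.07519.
17. L. Xin, Understanding the performance of capped base-stock policies in lost-sales inventory models, *Oper. Res.* 69 (2021).
18. L. Xin, 1.79-approximation algorithms for continuous review single-sourcing lost-sales and dual-sourcing inventory models, *Oper. Res.* 70 (2022).
19. L. Xin, preprint on a $7/3$ guarantee for capped base-stock policies (2026), as reported in [15].
20. L. Xin and D. A. Goldberg, Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models, *Oper. Res.* 64 (2016).
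21. P. Zipkin, On the structure of lost-sales inventory models, *Oper. Res.* 56 (2008).
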